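\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\def\e{\mathrm{e}}

\begin{document}

\title{Flavour puzzle in six dimensions, or\\
Why is the neutrino ordering normal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 6-dimensional model in which three generations arise from one family
bound to a vortex is known to predict the inverted ordering of neutrino
masses, which is now disfavoured at almost $4\sigma$. We show that the
normal ordering is obtained if the massive singlet of the model is replaced
by a massless Weyl fermion, a case which was believed to leave neutrinos
massless. We sum the see-saw over the whole Kaluza-Klein tower in closed
form. Two entries of the resulting mass matrix vanish identically, for every
axially symmetric metric on the sphere and for all profiles of the
background fields. When the gauge charges make the charged leptons diagonal,
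this is the texture $m_{ee}=m_{e\mu}=0$. At the present best fit of the
angles and splittings it gives $\cos\delta\simeq-0.81$ and
$\sum m_i\simeq67$~meV. A solvable example reproduces the three charged
lepton masses and all the oscillation parameters.
\end{abstract}

\section{Introduction}

One 6-dimensional (6D) family coupled to a vortex yields three chiral
generations with hierarchical masses~\cite{LT,FLT,sphere}. Fr\`ere, Libanov
and Ling~\cite{FLL} extended this construction to neutrinos by adding a bulk
singlet with a Majorana-like mass $M$. The model is reviewed in
Ref.~\cite{LL}, and its most complete fit is given in Ref.~\cite{FLMT}. Its
neutrino sector now raises three questions:
\begin{itemize}
\item {\em The ordering problem:} The model predicts an inverted spectrum.
Global fits which include the JUNO data~\cite{JUNO} prefer the normal one at
$3.9\sigma$~\cite{Bari} and $3.8\sigma$~\cite{Valencia}. Can a single family
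on a vortex explain the normal ordering?
\item {\em The precision problem:} The fit of Ref.~\cite{FLMT} has
$\theta_{12}=39.7^\circ$ and $|\Delta m^2_{31}|=2.98\cdot10^{-3}$~eV$^2$. The
measured values are $33.4^\circ\pm0.35^\circ$ and about
$2.5\cdot10^{-3}$~eV$^2$~\cite{Valencia}. Can the present data be reproduced?
\item {\em The background problem:} The known mass pattern is the leading
term of an expansion in $\sigma$, the ratio of the sizes of the scalar and
gauge cores of the vortex. Are there predictions which hold for any profiles?
\end{itemize}

In this paper we answer all three questions positively by removing one
chirality of the singlet. The remaining Weyl fermion cannot have a mass, and
lepton number is violated by its Yukawa couplings. Such couplings were written
down in Sec.~3.3 of Ref.~\cite{FLL}, where it was concluded that they generate
no neutrino masses at $M=0$. We show that this conclusion misses a non-local
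term. We compute the term without expanding in $\sigma$ or truncating the
Kaluza-Klein (KK) tower, and find that it has two exact zeros.

Several ingredients are known. The see-saw with KK singlets was studied in
Refs.~\cite{DDG,LRRR,BHSV}, and was summed with bulk propagators in five
dimensions in Ref.~\cite{WY}. Each KK level of our singlet acts as a linear
see-saw~\cite{ALSV}. The pattern of zeros which we obtain is the texture $A_1$
of Frampton, Glashow and Marfatia~\cite{FGM}. Its phenomenology is well
understood~\cite{Xing}, and it is one of only two textures with two zeros
which survive the current oscillation and cosmological data~\cite{KMNO}. It is
usually enforced by giving different quantum numbers to three generations
which are put in by hand~\cite{GJLT,QJD}. What is new here is the mass formula
for the vortex, and the fact that it produces this texture from one family and
one singlet.

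\section{The Setup}
\label{sec:setup}

We take the bosons and the lepton doublet $L$ as in Ref.~\cite{LL}, see
Table~\ref{tab}, and leave the quarks untouched. The subscripts $\pm$ denote
the 6D chirality $\Gamma_7=\pm1$. The charges of $E$ contain an integer
$q\geq0$, which is zero in Ref.~\cite{LL}. The singlet $N$ has negative
chirality only.\footnote{One may keep $N_+$, in order to cancel the purely
gravitational anomaly, and make it odd under a $Z_2$ symmetry. It is then free
and plays no role. As in Ref.~\cite{LL}, the theory is an effective one, and we
do not discuss the $U(1)_g$ anomalies.}

\begin{table}[t]
\begin{center}
\begin{tabular}{|rc|c|c|c|c|}
\hline
\multicolumn{2}{|c|}{Fields}&Profiles&$U(1)_g$&$U(1)_Y$&$SU(2)_W$\\
\hline
scalar&$\Phi$&$F(r)\e^{i\varphi}$, $F(0)=0$, $F(\infty)=v$&$+1$&0&{\bf 1}\\
vector&$A_\varphi$&$A(r)/e$, $A(0)=0$, $A(\infty)=1$&0&0&{\bf 1}\\
scalar&$X$&$X(r)$&$+1$&0&{\bf 1}\\
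scalar&$H$&$H(r)$&$-1$&$+1/2$&{\bf 2}\\
\hline
fermion&$(L_+,L_-)$&3 left-handed zero modes&$(3,0)$&$-1/2$&{\bf 2}\\
fermion&$(E_+,E_-)$&3 right-handed zero modes&$(q,q+3)$&$-1$&{\bf 1}\\
fermion&$N=N_-$&KK modes only&0&0&{\bf 1}\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab}Bosonic background and leptons. The functions $F$, $X$ and
$H$ are positive for $0<r<\infty$ and otherwise arbitrary.}
\end{table}

The extra dimensions have the topology of a sphere. We allow for any smooth
axially symmetric metric and warp factor,
\begin{equation}
ds^2=W^2(r)\,\eta_{\mu\nu}dx^\mu dx^\nu-\Omega^2(r)\,|dz|^2,\qquad
z=r\e^{i\varphi}.
\label{metric}
\end{equation}
The round sphere has $W=1$, $r=\tan(\theta/2)$ and $\Omega=2R/(1+r^2)$.

In the metric (\ref{metric}) the transverse Dirac operator is
$\Omega^{-1}\Gamma^a(D_a+2\partial_a\ln W+\frac12\partial_a\ln\Omega)$, and the
volume factor is $W^4\Omega^2$. We therefore extract the factor
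$W^{-2}\Omega^{-1/2}$ from every spinor. With the flat measure
$d^2z=r\,dr\,d\varphi$, the transverse kinetic terms then take their flat form.
The Yukawa terms acquire the weight $\Omega$, and the 4D kinetic terms the
weight $\Omega/W$. A rescaled spinor which is regular at the pole $r=\infty$
falls at least as $1/r$.

The leptons are bound to the vortex by the usual terms
\begin{equation}
g_L\Phi^3\bar L_+L_-+g_E\Phi^3\bar E_-E_++\mathrm{h.c.},\qquad g_{L,E}>0 .
\label{loc}
\end{equation}
A zero mode has a component $\psi$ of charge $q+3$ and a component
$\tilde\psi$ of charge $q$, where $q=0$ for $L$. They
obey~\cite{JR,sphere}
\[
2D_{\bar z}\psi+g\Omega\Phi^3\tilde\psi=0,\qquad
2D_z\tilde\psi+g\Omega\Phi^{*3}\psi=0 .
\]
Substituting
\begin{equation}
\psi_n=f_n(r)\,\e^{i(3-n)\varphi},\qquad
\tilde\psi_n=\tilde f_n(r)\,\e^{i(1-n)\varphi},
\label{modes}
\end{equation}
and writing $\mu(r)=g\Omega F^3$, one finds
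\begin{equation}
f_n'-\frac{3-n-(q+3)A}{r}f_n+\mu\tilde f_n=0,\qquad
\tilde f_n'-\frac{n-1+qA}{r}\tilde f_n+\mu f_n=0 .
\label{radial}
\end{equation}
For $n=1,2,3$ both solutions are regular at $r=0$. At infinity they behave as
$f_n\sim r^{-n-q}$ and $\tilde f_n\sim r^{n-1+q}$, so exactly one is admissible.
These are the three generations. We take them real and normalized. They are
orthogonal because their windings differ.

We shall need the fact that $f_n$ has no nodes. Define $G>0$ by
$G'/G=(3A-2)/r$. Then (\ref{radial}) gives
\[
(Gf_n\tilde f_n)'=-\mu\,G\,(f_n^2+\tilde f_n^2)<0 .
\]
At infinity $G\sim r$, so $Gf_n\tilde f_n\to0$. Hence $f_n\tilde f_n>0$ for
$0<r<\infty$, and we may choose $f_n>0$. For any other $n$ a regular solution
would make $Gf_n\tilde f_n$ vanish at $r=0$ as well, so there are no further
solutions.

\section{Masses of charged leptons}
\label{sec:charged}

Throughout the paper we keep only the Yukawa operators of the lowest dimension
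allowed by the gauge charges. Two values of $q$ will be useful. We denote the
profiles of $E$ by $f^E_n$ and $\tilde f^E_n$.

For $q=1$ the Yukawa terms need neither $X$ nor $\Phi$. They read
$YH\bar L_+E_-+Y'H\bar L_-E_++\mathrm{h.c.}$, and the integration over
$\varphi$ makes the mass matrix diagonal:
\begin{equation}
m^l_{nk}=2\pi\delta_{nk}\int r\,dr\,\Omega H
\left(Yf_nf^E_n+Y'\tilde f_n\tilde f^E_n\right).
\label{diag}
\end{equation}
For a narrow $H$ the first term gives the familiar hierarchy
$\sigma^4:\sigma^2:1$~\cite{sphere}. As usual, we identify $n=1,2,3$ with
$e,\mu,\tau$.

For $q=2$ we retain one chiral structure, as is done for the quarks in
Ref.~\cite{LL}, and write $H(Y_XX^*+Y_\Phi\Phi^*)\bar L_+E_-+\mathrm{h.c.}$
Then
\begin{equation}
m^l_{nk}=2\pi\int r\,dr\,\Omega H f_nf^E_k
\left(Y_XX\,\delta_{nk}+Y_\Phi F\,\delta_{n,k+1}\right).
\label{bidiag}
\end{equation}

The next two sections do not depend on $q$.

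\section{Neutrino masses. Is a Majorana term needed?}
\label{sec:seesaw}

In six dimensions both $\bar NN$ and $\bar N^cN$ connect opposite chiralities,
so our singlet is massless by Lorentz invariance. Charge conjugation preserves
the 6D chirality, so the neutral fields $N$ and $N^c$ can couple to $L$ in the
same way~\cite{FLL}:
\begin{equation}
\tilde HS\,\bar L_+N+\tilde HS'\,\bar L_+N^c+\mathrm{h.c.},\qquad
\tilde H=i\sigma_2H^* .
\label{yuk}
\end{equation}
Here $S$ and $S'$ have $U(1)_g$ charge 2. At the lowest dimension they are
arbitrary combinations of $X^2$, $X\Phi$ and $\Phi^2$. On the background,
\begin{equation}
S^*=\sum_{s=0}^2a_sX^{2-s}F^s\e^{-is\varphi},\qquad
S'^*=\sum_{s=0}^2b_sX^{2-s}F^s\e^{-is\varphi},
\label{S}
\end{equation}
with complex constants $a_s$ and $b_s$. Either term of (\ref{yuk}) alone
conserves a lepton number, but together they break it. We assume that there is
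no other source of its violation.

Let $\xi$ be the left-handed 4D part of $N$, and let $\chi$ be the conjugate of
its right-handed part. The field $N$ has the chirality of $L_-$, so its
transverse kinetic term contains $\partial_z$. Absorbing constant phases into
$a_s$ and $b_s$, we have at zero 4-momentum
\begin{equation}
-\mathcal L=\int d^2z\left[\,2\chi\,\partial_z\xi
+\Omega H\psi\,(S^*\chi+S'^*\xi)\right]+\mathrm{h.c.},\qquad
\psi=\sum_n\psi_n\nu_n(x).
\label{L2}
\end{equation}
A solution of $\partial_z\xi=0$ which falls at infinity vanishes by Liouville's
theorem. Thus $N$ has no zero modes, and all its modes are heavy compared with
the weak scale. At order $H^2$ the only tree diagram for the neutrino mass is
the exchange of $N$ between two zero modes of $L$. We obtain it, for the whole
tower at once, by solving the equation of motion
$2\partial_z\xi=-\Omega HS^*\psi$. Since $\partial_z\bar z^{-1}=\pi\delta^2(z)$,
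the unique regular solution is
\[
\xi(z)=-\frac1{2\pi}\int d^2w\,\frac{(\Omega HS^*\psi)(w)}{\bar z-\bar w}\,.
\]
We insert it into (\ref{L2}). The terms with $\chi$ cancel. Using
$\nu_n\nu_k=\nu_k\nu_n$, we write the remaining term as
$\frac12m^\nu_{nk}\nu_n\nu_k$, where
\begin{equation}
m^\nu_{nk}=\frac1{2\pi}\int d^2z\,d^2w\;
\frac{S^*(z)S'^*(w)-S'^*(z)S^*(w)}{\bar z-\bar w}\;
(\Omega H\psi_n)(z)\,(\Omega H\psi_k)(w).
\label{master}
\end{equation}
The integral converges absolutely, so no cutoff on the tower is needed. Its
kernel depends neither on the metric nor on the warp factor.

Why was this mass missed? The argument of Ref.~\cite{FLL} uses the symmetry
which changes the signs of $N_+$, $L_-$ and $g_L$. It forbids the product
$L_+L_-$, which is the only form that a {\em local} Majorana term without
derivatives can take. The term (\ref{master}) contains $L_+$ twice and
respects this symmetry. The two spinors carry one unit of transverse spin,
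which is compensated by the kernel $1/(\bar z-\bar w)$.

The effect can be checked on the lowest KK level of the round sphere. The
functions $\eta_0=1/(1+r^2)$ and $\eta_1=z/(1+r^2)$ have equal norms and obey
\[
2\partial_z\eta_1=\frac\Omega R\,\eta_0^*,\qquad
2\partial_z\eta_0=-\frac\Omega R\,\eta_1^* .
\]
Expand $\xi$ and $\chi$ in these two modes. The part of (\ref{L2}) relevant to
$\nu_3$ becomes
\[
\frac{\chi_0\xi_1-\chi_1\xi_0}{R}
+\sum_{s=0,1}d_s\,\nu_3\,(a_s\chi_s+b_s\xi_s),
\]
with positive overlap integrals $d_s$. This level contributes
$2Rd_0d_1(a_1b_0-a_0b_1)$ to $m^\nu_{33}$, which is non-zero for generic
couplings.

\section{Selection rules. Why are there two zeros?}
\label{sec:zeros}

Let us substitute (\ref{modes}) and (\ref{S}) into (\ref{master}). The
couplings enter only through the antisymmetric combinations
\[
p_{st}=a_sb_t-a_tb_s .
\]
With $u_n=\Omega Hf_n$ and $J_{ns}=X^{2-s}F^su_n\e^{i(3-n-s)\varphi}$, we have
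\begin{equation}
m^\nu_{nk}=\sum_{s,t=0}^2p_{st}\langle J_{ns},J_{kt}\rangle,\qquad
\langle J,J'\rangle=\frac1{2\pi}\int d^2z\,d^2w\,
\frac{J(z)J'(w)}{\bar z-\bar w}=-\langle J',J\rangle .
\label{pair}
\end{equation}
A common rotation of $z$ and $w$ by an angle $\beta$ multiplies the integrand
of $\langle J_{ns},J_{kt}\rangle$ by $\e^{i(7-n-k-s-t)\beta}$. Hence a term of
(\ref{pair}) can be non-zero only if
\begin{equation}
n+k+s+t=7\qquad\mbox{and}\qquad s\neq t .
\label{rule}
\end{equation}
The entry $m^\nu_{11}$ would need $s+t=5$, which is not available. The entry
$m^\nu_{12}$ would need $s=t=2$, which is removed by the antisymmetry.
Therefore
\begin{equation}
m^\nu=\begin{pmatrix}
0&0&m^\nu_{13}\\ 0&m^\nu_{22}&m^\nu_{23}\\ m^\nu_{13}&m^\nu_{23}&m^\nu_{33}
\end{pmatrix}.
\label{texture}
\end{equation}
The charge 2 of $S$, inherited from Ref.~\cite{LL}, is special. For charge 1
the rule (\ref{rule}) leaves only $m^\nu_{33}$, and for charge 3 or more it
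imposes no zeros.

To find the other entries, expand
$(\bar z-\bar w)^{-1}=\sum_{j\geq0}\bar w^j/\bar z^{j+1}$ for $|w|<|z|$, and
similarly for $|w|>|z|$. The angular integrations give, for $j\geq0$,
\[
\big\langle P(r)\e^{-i(j+1)\varphi},\,Q(r)\e^{ij\varphi}\big\rangle
=2\pi\int_0^\infty dr\,P(r)\int_0^r\rho\,d\rho
\left(\frac\rho r\right)^jQ(\rho)\equiv[P\,|\,Q]_j .
\]
Each entry receives two terms from (\ref{rule}), and we get
\begin{equation}
\begin{aligned}
m^\nu_{33}&=2p_{10}\,[XFu_3\,|\,X^2u_3]_0,\\
m^\nu_{23}&=p_{20}\left([F^2u_2\,|\,X^2u_3]_0+[F^2u_3\,|\,X^2u_2]_1\right),\\
m^\nu_{22}&=2p_{21}\,[F^2u_2\,|\,XFu_2]_0,\\
m^\nu_{13}&=p_{21}\left([F^2u_3\,|\,XFu_1]_1-[XFu_3\,|\,F^2u_1]_0\right).
\end{aligned}
\label{entries}
\end{equation}
Every bracket is positive, because $F$, $X$, $H$ and $f_n$ are. Up to signs,
$p_{21}$, $p_{20}$ and $p_{10}$ are the components of the vector product of $a$
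and $b$, so they take arbitrary values. We have thus derived our main result.

{\em For every metric (\ref{metric}), every background of Table~\ref{tab} and
every $g_L>0$, the tree-level see-saw matrix generated by
(\ref{yuk}), (\ref{S}) has the form (\ref{texture}). As the couplings vary,
$m^\nu_{22}$, $m^\nu_{23}$ and $m^\nu_{33}$ take all complex values. The ratio
$\kappa=m^\nu_{13}/m^\nu_{22}$ is real and does not depend on $a_s$ and $b_s$.}

The ratio $\kappa$ has a geometrical meaning. The last line of (\ref{entries})
can be written as
\[
m^\nu_{13}=2\pi p_{21}\int_0^\infty dr\int_0^r\rho^2d\rho\;
(XFu_3)(r)\,(XFu_1)(\rho)
\left[\frac{F(r)}{rX(r)}-\frac{F(\rho)}{\rho X(\rho)}\right].
\]
It vanishes if $\Phi/X\propto z$. So the first generation takes part in the
see-saw only to the extent that $\Phi/X$ fails to be holomorphic.

The zeros rely on the axial symmetry of the background and on the form of
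(\ref{loc}), both taken from Ref.~\cite{LL}, and on the choice of the operators
of lowest dimension. With a cutoff $\Lambda$, a term $|\Phi|^2\Phi^2/\Lambda^4$
in $S$ would generate $m^\nu_{12}$, suppressed by $v^2/\Lambda^4$. The entry
$m^\nu_{11}$ stays zero for arbitrary radial functions in (\ref{S}). It needs
an operator of winding three or more, such as $X^*\Phi^3/\Lambda^4$.

\section{Normal ordering and the CP phase}
\label{sec:pheno}

The consequences of (\ref{texture}) are known~\cite{FGM,Xing}. We recall them
in the form needed below and evaluate them with the present data. Let
$V^Tm^\nu V=\mathrm{diag}(m_1,m_2,m_3)$ with unitary $V$. The first row of
$m^\nu V=V^*\mathrm{diag}(m_i)$ reads
\begin{equation}
m^\nu_{13}V_{3i}=m_iV^*_{1i}.
\label{row}
\end{equation}
Put $y_i=|V_{3i}/V_{1i}|^2$. Since $|\det m^\nu|=|m^\nu_{13}|^2|m^\nu_{22}|$,
we obtain
\begin{equation}
m_i^2=|m^\nu_{13}|^2y_i,\qquad
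\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=\frac{y_2-y_1}{y_3-y_1},\qquad
|\kappa|=(y_1y_2y_3)^{-1/2}.
\label{cond}
\end{equation}

These conditions are also sufficient. If the moduli in (\ref{row}) agree, the
phases of the columns of $V$ (the Majorana phases) can be chosen so that
(\ref{row}) holds. By unitarity, $V^*\mathrm{diag}(m_i)V^\dagger$ then has the
form (\ref{texture}). Finally, a phase of the third row of $V$ makes
$m^\nu_{13}/m^\nu_{22}$ real, with either sign.

For $q=1$ the matrix $V$ is the lepton mixing matrix $U$, for which we use the
standard parametrization. Over the $3\sigma$ ranges of Ref.~\cite{Bari}, for
either ordering, $y_3=c_{23}^2\cot^2\theta_{13}>16$, while
$y_i\leq|U_{ei}|^{-2}<4$ for $i=1,2$. Hence $m_3$ is the largest mass, and
{\em the ordering is normal}. The effective mass $m_{\beta\beta}=|m^\nu_{11}|$
of neutrinoless double-beta decay vanishes.

Equation (\ref{row}) also gives
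$\sum_im_i^2|U_{ei}|^2=|m^\nu_{13}|^2=m_3^2/y_3$ and
$|U_{\tau1}|=m_1|U_{e1}/m^\nu_{13}|$. These relations fix the mass scale and the
CP phase:
\begin{equation}
m_3^2=\frac{c_{13}^2(\Delta m^2_{31}-s_{12}^2\Delta m^2_{21})}
{1-\tan^2\theta_{13}/c_{23}^2},\qquad
\cos\delta=\frac{s_{12}^2s_{23}^2+c_{12}^2c_{23}^2s_{13}^2
-c_{12}^2c_{13}^2\,m_1^2/|m^\nu_{13}|^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}} .
\label{pred}
\end{equation}
We use the best fit of Ref.~\cite{Bari},
\begin{equation}
\begin{gathered}
s_{12}^2=0.3047,\qquad s_{13}^2=0.02218,\qquad s_{23}^2=0.4908,\\
\Delta m^2_{21}=7.465\cdot10^{-5}\ \mbox{eV}^2,\qquad
\Delta m^2_{31}=2.509\cdot10^{-3}\ \mbox{eV}^2,
\end{gathered}
\label{data}
\end{equation}
and find
\begin{equation}
(m_1,m_2,m_3)=(5.95,\ 10.5,\ 50.4)\ \mbox{meV},\qquad
\cos\delta=-0.81,\qquad|\kappa|=0.383 .
\label{numbers}
\end{equation}
The sign of $\sin\delta$ is not predicted. For $\sin\delta<0$ we get
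$\delta=1.20\pi$, while the fit gives $1.186\pi$, with the $1\sigma$ range
$(1.05-1.34)\pi$. The prediction is sensitive to $\theta_{23}$. With the other
inputs fixed, $\cos\delta=-0.60$ at $s_{23}^2=0.47$, and there is no solution
above $s^2_{23}\simeq0.51$. A confirmation of the value $s_{23}^2\simeq0.55$
preferred in Ref.~\cite{Valencia} would therefore disfavour $q=1$.

For other $q$ the electron doublet makes some angle $\vartheta$ with the mode
$n=1$. From $m^\nu_{11}=0$ alone one has
$m_{\beta\beta}\leq(\sin2\vartheta+\sin^2\vartheta)\max_im_i$. An inverted
spectrum requires
\[
\frac{m_{\beta\beta}}{m_2}\geq
c_{13}^2\left(c_{12}^2\frac{m_1}{m_2}-s_{12}^2\right)-s_{13}^2>0.31,
\]
where we used the $3\sigma$ limits $s_{12}^2<0.321$, $s_{13}^2<0.024$ and
$m_1/m_2>0.984$. So the ordering is still normal whenever
$\vartheta\leq0.14$.

\section{A solvable example}
\label{sec:example}

It remains to show that one background can supply both the required $\kappa$
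and the charged lepton masses. Consider the limit in which the sphere and the
gauge core are much wider than the zero modes, while the core of $\Phi$ is much
narrower than $H$. After a rescaling of $z$ we may put $\Omega=W=1$, $A=0$ and
$F=v$. For a constant $\mu$ the normalized solutions of (\ref{radial}) are
\begin{equation}
(f_1,f_2,f_3)=\frac{\mu\,\e^{-\mu r}}{\sqrt{3\pi}}
\left(\mu r,\ \sqrt2\,\mu r,\ 1+\mu r\right),\qquad\tilde f_n=f_{4-n},
\label{flat}
\end{equation}
as one checks by substitution. Here $\mu$ is $\mu_L=g_Lv^3$ or $\mu_E=g_Ev^3$.
We take $H=H_0\e^{-\alpha r}$ and let $X$ be constant, $X=X_0$, over the range
of $H$. These are model profiles, and we do not derive them from a scalar
potential.

Let $\lambda=\alpha+\mu_L$ and $x=\mu_L/\lambda$. All the integrals in
(\ref{entries}) are moments of an exponential, except for
\[
K=\int_0^\infty\frac{dr}r\,\e^{-r}\int_0^r\rho^3\e^{-\rho}d\rho
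=6\int_0^1\frac{t^3\,dt}{(1+t)^4}=6\ln2-4 .
\]
With the common factor $C=2x^2H_0^2/(3\lambda)$ we obtain
\begin{equation}
\begin{aligned}
m^\nu_{33}&=Cp_{10}X_0^3v\;\tfrac14(2+6x+5x^2),&\qquad
m^\nu_{22}&=Cp_{21}X_0v^3\;\tfrac52x^2,\\
m^\nu_{23}&=Cp_{20}X_0^2v^2\;\sqrt2\,x\left(K+\tfrac12+x\right),&
m^\nu_{13}&=Cp_{21}X_0v^3\;\tfrac14x\,(4K-1-x),
\end{aligned}
\label{explicit}
\end{equation}
and therefore
\begin{equation}
\kappa=-\frac1{10}\left(1+\frac{17-24\ln2}{x}\right).
\label{kappa}
\end{equation}

For the charged leptons put $x_{L,E}=\mu_{L,E}/(\lambda+\mu_E)$, so that
$x_L=x(1-x_E)$. Up to a common factor, the overlaps $\int r\,dr\,Hf_nf^E_k$ are
\begin{equation}
\begin{gathered}
I_{11}=6x_Lx_E,\qquad I_{22}=12x_Lx_E,\qquad I_{33}=1+2(x_L+x_E)+6x_Lx_E,\\
I_{21}=6\sqrt2\,x_Lx_E,\qquad I_{32}=2\sqrt2\,x_E(1+3x_L).
\end{gathered}
\label{I}
\end{equation}
We aim at the masses at $M_Z$ used in Ref.~\cite{FLMT}, namely $0.4866$,
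$102.7$ and $1746$~MeV.

\paragraph{The case $q=1$.}
By (\ref{kappa}), the value $|\kappa|=0.383$ is reached at $x=0.129$. According
to Secs.~\ref{sec:zeros} and~\ref{sec:pheno}, the five quantities (\ref{data})
are then reproduced exactly, and (\ref{numbers}) follows. The charged masses
(\ref{diag}) are proportional to $YI_{nn}+Y'I_{4-n,4-n}$. The relation
$m_\mu/(m_\tau+m_e)=I_{22}/(I_{11}+I_{33})$ gives $x_E\simeq0.058$, and
$m_e/m_\tau$ then gives $Y'/Y\simeq-0.030$. The price is that the two
contributions to $m_e$ cancel to about one per cent.

\paragraph{The case $q=2$.}
Here no such cancellation is needed. Take
\[
x=0.1192,\qquad x_E=0.00523,\qquad \frac{Y_XX_0}{Y_\Phi v}=0.0701 .
\]
With the normalization fixed by $m_\tau$, Eqs.~(\ref{bidiag}) and (\ref{I}) give
\[
m^l=\begin{pmatrix}5.06&0&0\\102.1&10.12&0\\0&389&1702\end{pmatrix}\mbox{MeV},
\qquad(m_e,m_\mu,m_\tau)=(0.486,\ 102.7,\ 1746)\ \mbox{MeV}.
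\]
The doublets are rotated by $\vartheta=0.049$ in the 1--2 plane and by $0.0013$
in the 2--3 plane. The effect of the second rotation is far below the
experimental errors, and we neglect it. Then, up to the phase of the third row,
\[
V_{1i}=\cos\vartheta\,U_{ei}+\e^{i\gamma}\sin\vartheta\,U_{\mu i},\qquad
V_{3i}=U_{\tau i},
\]
where $\gamma$ is set by the phases of $p_{st}$. Let $U$ have the angles
(\ref{data}) and the best-fit phase $\delta=1.186\pi$, and choose
$\gamma=1.10$. We find
\[
|V_{1i}|^2=(0.6633,\ 0.3123,\ 0.02442),\qquad
|V_{3i}|^2=(0.2146,\ 0.2875,\ 0.4979),
\]
so that $y_i=(0.3235,\ 0.9207,\ 20.39)$. Equations (\ref{cond}) now give
$\Delta m^2_{21}/\Delta m^2_{31}=0.0298$, in agreement with (\ref{data}), and
$|\kappa|=0.406$, in agreement with (\ref{kappa}). Thus all six oscillation
parameters take their best-fit values. The masses are
\[
(m_1,m_2,m_3)=(6.4,\ 10.7,\ 50.5)\ \mbox{meV},\qquad
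m_{\beta\beta}=|m^\nu_{22}|\sin^2\vartheta\simeq0.07\ \mbox{meV}.
\]

The moduli of the remaining entries follow from
$\sum_k|m^\nu_{nk}|^2=\sum_im_i^2|V_{ni}|^2$. One has $|m^\nu_{33}|=26.0$~meV,
$|m^\nu_{23}|=22.6$~meV and $|m^\nu_{22}|=27.6$~meV. For $X_0=v/4$,
Eq.~(\ref{explicit}) translates them into
\[
|p_{10}|:|p_{20}|:|p_{21}|=0.77:0.89:1,
\]
and $Y_X/Y_\Phi=0.28$. So the large mixing needs no hierarchy among the
$p_{st}$. The reason is visible in (\ref{explicit}): each factor $x$ brought by
the second generation comes together with a factor $v/X_0$.

Finally, the normalization $\int d^2z\,H^2=(174\ \mbox{GeV})^2$ gives
\[
|m^\nu_{22}|=\frac{10}{3\pi}\,x^4(1-x)^2\,\lambda\,|p_{21}|X_0v^3\,
(174\ \mbox{GeV})^2 .
\]
For $\lambda=10^6$~TeV the observed scale corresponds to the dimensionless
product of couplings $\lambda^2|p_{21}|X_0v^3\simeq5\cdot10^{-3}$. This leaves
room for $1/R\ll\mu_E$ above the bound of 64~TeV from
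$K\to\mu e$~\cite{FCNC}. Because the overlaps are small, $m_\tau$ requires a
large 6D coupling, $|Y_\Phi|v\alpha\simeq3\cdot10^2$. It is comparable to the
largest couplings in the fit of Ref.~\cite{FLMT}.

\section{Conclusions}

We have shown that a single family on a vortex acquires Majorana neutrino
masses from one massless 6D Weyl singlet. The inverted ordering is therefore a
property of the singlet sector chosen in earlier work, and does not follow from
the geometrical origin of the generations.

The whole KK tower sums to the formula (\ref{master}). Conservation of winding
and the antisymmetry of the kernel force $m^\nu_{11}=m^\nu_{12}=0$ for any
axially symmetric geometry and any profiles. With diagonal charged leptons this
implies the normal ordering, $m_{\beta\beta}=0$, $\sum m_i\simeq67$~meV and the
relation (\ref{pred}) between $\delta$ and $\theta_{23}$. The solvable example
reproduces all the measured lepton masses and mixing parameters.

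These results hold at tree level, for the operators of lowest dimension. The
atmospheric angle and the ratio $\Delta m^2_{21}/\Delta m^2_{31}$ are fitted,
not predicted. We have not made a joint fit of quarks and leptons on a solution
of the scalar field equations. A measurement of $m_{\beta\beta}$ at the level
of a few meV or above would exclude both cases of Sec.~\ref{sec:example}.

\end{document}
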